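\documentclass[leqno,11pt]{amsart}
\usepackage[top=1.25in,bottom=1.25in,left=1in,right=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\di}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CB}{\mathcal{B}}

\begin{document}
\title[The Immersed Boundary Problem in 2-D]{The Immersed Boundary Problem in 2-D:\\ Global Solutions with Large Energy\\ at High Reynolds Numbers}
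\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a closed Hookean string immersed in a 2-D Navier-Stokes fluid. Global regular solutions have so far been known only for small data. We prove that for every initial flow in $L^2\cap L^\infty(\R^2)$, however large, the solution is global once the string is stiff enough, that is, once the Reynolds number $Re$ of the problem is high enough. In viscous units, the initial kinetic energy may be of order $\sqrt{\log Re}$ and the initial elastic energy may be a positive power of $Re$. No compatibility between the flow and the string is assumed. The main step is to show that the energy never concentrates at the length scale $Re^{-1}$. As $Re\to\infty$, the solutions converge on all finite time intervals to the flow inside and around a free rigid ring. Strings with deformations of order one are not covered.
\end{abstract}

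\maketitle
\tableofcontents

\section{Introduction}
The immersed boundary problem of Peskin \cite{P72,P02} describes a thin elastic structure that is carried by a viscous incompressible fluid and pushes back on it. For a closed string in a planar Navier-Stokes fluid, Tong and Wei \cite{TW} recently proved local well-posedness, a blow-up criterion, and global existence for small data. Without the string, the 2-D Navier-Stokes equation is globally regular for finite-energy data of any size. The goal of this paper is to extend this large-data regularity to the coupled problem when the string is stiff, a regime that is common in simulations \cite{SW}.

\subsection{Problem formulation}
Let $X(s,t)\in\R^2$ be the position of the material point with label $s\in\T:=\R/2\pi\mathbb Z$. The curve is oriented counterclockwise, and a prime denotes $\pa_s$. With fluid density $\rho$, viscosity $\mu$ and Hooke's constant $\kappa$, the velocity $u$ and the pressure $p$ satisfy
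\[
\rho(\pa_tu+u\cdot\na u)+\na p=\mu\Delta u+\kappa\int_\T X''(s,t)\,\delta(x-X(s,t))\,ds,\qquad \di u=0,
\]
in $\R^2$, and the string moves by $\pa_tX=u(X,t)$. The flow decays at infinity. The area $\pi L^2$ enclosed by the string is conserved.

\subsection{Non-dimensionalization}
We measure length by $L$, mass by $\rho L^2$, and time by the viscous time $\rho L^2/\mu$. This gives
\begin{align}
&\pa_tu+u\cdot\na u+\na p=\Delta u+k\int_\T X''(s,t)\,\delta(x-X(s,t))\,ds,\qquad \di u=0,\label{NS}\\
&\pa_tX=u\circ X,\qquad (u,X)|_{t=0}=(u_0,X_0),\qquad \frac12\int_\T X_0\times X_0'\,ds=\pi,\label{kin}
\end{align}
where $k:=\rho\kappa L^2/\mu^2$. The number $k$ is exactly the Reynolds number $Re$ of \cite{TW}. The unknowns used there are $k^{-1}u(x,t/k)$ and $X(s,t/k)$.

The problem has a second dimensionless number, $\|u_0\|_{L^2}$. It equals $\rho/\mu$ times the physical $L^2$-norm, so it is the Reynolds number of the initial flow. It does not involve the stiffness. When it is large, the convection term cannot be treated as a perturbation.

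\subsection{Related studies}
Most of the theory concerns the Stokes case, known as the Peskin problem. Well-posedness and stability of circles were proved in \cite{LT,MRS}. Critical spaces, nonlinear tension and viscosity contrast are treated in \cite{CS,CHN,CN,GH,GMS}, and stability in 3-D in \cite{GHKMZ}. Large-data global results are available for a straight string \cite{T} and under a geometric condition on the shape \cite{TW24}. They rest on maximum principles of the Stokes contour equation, which has no counterpart once the fluid has inertia.

The closest work is \cite{TW}, whose local theory we use. Its Theorem 2.6 gives a global solution when $u_0$ and the deviation of $X_0$ from a circle are below an unspecified threshold depending on $Re$. To our knowledge this is the only previous global result for \eqref{NS}--\eqref{kin}. Large-data regularity is known for a fluid under a beam with bending stiffness \cite{GrH,L}. There the energy controls the curvature. Here it controls $X'$ only in $L^2$, while the scale-invariant norm is $L^\infty$.

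Obtaining large global solutions from a singular limit is a familiar strategy for rotating and compressible fluids \cite{BMN,DM}. The limit of large surface tension for the Euler equation was studied, locally in time, in \cite{DE}. We also use four known ideas. Reducing regularity to non-concentration of energy goes back to Struwe \cite{S}. Damping of fast waves by a viscous boundary layer is the mechanism of \cite{DGLM}. Test functions are corrected in a thin strip as in Kato \cite{K}, and are made rigid near the structure as in \cite{SST}.

\subsection{Organization of the paper}
Section \ref{sec:pre} introduces a frame moving with the string and states the results. Section \ref{sec:est} shows that the oscillations of the string are damped. Section \ref{sec:conc} proves that the energy does not concentrate. Section \ref{sec:glob} deduces global regularity, and Section \ref{sec:lim} treats the limit $k\to\infty$. Appendix \ref{sec:app} contains some calculus results.

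\section{Preliminaries and Main Results}\label{sec:pre}

\subsection{Definitions and notations}
\begin{itemize}
\item We identify $\R^2$ with $\mathbb C$, so $a\cdot b=\operatorname{Re}(\bar ab)$, and put $e(s):=e^{is}$. The norm and inner product of $L^2(\R^2)$ are $\|\cdot\|$ and $\ip{\cdot}{\cdot}$. The H\"older seminorm of exponent $\beta$ is $[\cdot]_\beta$.

\item For $V=\sum\hat V_ne^{ins}$ let $\Pi V:=V-\hat V_0-\hat V_1e$ and $\Lambda V:=\sum|n|\hat V_ne^{ins}$. Define
\[
Q(V,U):=\int_\T(V'-iV)\cdot U'\,ds=2\pi\sum_n(n^2-n)\hat V_n\cdot\hat U_n,\qquad Q(V):=Q(V,V).
\]
Then $Q(V,U)=Q(\Pi V,\Pi U)$ and $\frac12\|\Pi V'\|_{L^2}^2\le Q(V)\le2\|\Pi V'\|_{L^2}^2$.

\item The well-stretched constant is $|X|_*:=\inf_{s\ne s'}|X(s)-X(s')|/|s-s'|_\T$.

\item Polar coordinates are $(r,\vt)$. Let $B_R:=\{r<R\}$ and $S_\eta:=\{|r-1|<\eta\}$. Fix $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and set $\chi_\eta(r):=\chi((r-1)/\eta)$.

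\item A divergence-free field is written $v=i\na\Psi$, with stream function $\Psi$. On the unit circle, $v\circ e=(-\Psi_\vt+i\Psi_r)e$.

\item $P_Nv$ keeps the angular modes $|m|\le N$ of $\Psi$. This projection is orthogonal both in $L^2$ and in $\dot H^1$. On functions of $s$, $P_N$ keeps the modes $|n-1|\le N$. Thus $(P_Nv)\circ e=P_N(v\circ e)$.

\item Constants $C$ are absolute unless stated otherwise.
\end{itemize}

\subsection{Basic quantities and the moving frame}
We recall the following facts from \cite[Theorems 2.1--2.3 and 2.5, Lemmas 7.1--7.2]{TW}, taking $p=4$ there. Let $u_0\in L^2\cap L^\infty$ be divergence-free, and let $X_0\in C^1$ satisfy $|X_0|_*>0$.
\begin{enumerate}
\item There is a unique maximal mild solution on $[0,T_*)$, and it is continuous in $(L^2\cap L^4)\times C^1$. It can be restarted at any time. It conserves the enclosed area.
\item Locally uniformly for $t>0$, we have $u\in H^1\cap W^{1,\infty}$, $X\in C^{2,\beta}$ and $\pa_tX\in C^{1,\beta}$ for all $\beta<1$. As $t\to0$, $t^{1/4}\|u\|_{L^\infty}$ is bounded and $t^{\beta}[X']_\beta\to0$.
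\item With $E(t):=\|u\|^2+kQ(X)$, the energy law reads
\begin{equation}\label{energy}
E(t)+2\int_0^t\|\na u\|^2\,d\tau=E(0).
\end{equation}
\item If $T_*<\infty$, then as $t\to T_*$ either $\|u\|_{L^4}$ is unbounded, or $\liminf|X|_*=0$, or $X'$ has no subsequence converging in $C(\T)$.
\end{enumerate}

Suppose that $\|\Pi X'\|_{L^\infty}$ is small. Write $\hat X_0=c(t)$ and $\hat X_1=\varrho(t)e^{i\theta(t)}$, and define
\[
v(x,t):=u(x+c(t),t),\qquad Z(s,t):=X(s-\theta(t),t)-c(t)=\varrho e+Y,\qquad Y=\Pi Z.
\]
Conservation of area gives $\varrho^2=1-\sum n|\hat Y_n|^2$. The kinematic condition becomes
\begin{equation}\label{Zt}
Z_t+\dot\theta Z'+\dot c=v\circ Z,\qquad\text{hence}\qquad Y_t+\dot\theta Y'=\Pi(v\circ Z).
\end{equation}
The Fourier modes $0$ and $1$ of $v\circ Z$ are $\dot c$ and $\dot\varrho+i\varrho\dot\theta$.

The measure $\int iX'\delta(x-X)\,ds$ is the gradient of the indicator function of the enclosed region. We absorb $k$ times this measure into the pressure. Then for $t>0$ and $\va\in H^1(\R^2)$,
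\begin{equation}\label{weak}
\ip{v_t}{\va}+\ip{(v-\dot c)\cdot\na v}{\va}+\ip{\na v}{\na\va}-\ip{q}{\di\va}=-kQ(Y,\va\circ Z).
\end{equation}
The new pressure $q$ is a singular integral of the force and of $v\otimes v$. By Lemma \ref{trace},
\begin{equation}\label{press}
\|q\|\le Ck\|Y\|_{H^{3/2}}+C\|v\|_{L^4}^2.
\end{equation}
Since $Q(Y,iY)=0$, the right-hand side of \eqref{weak} vanishes whenever $\va$ is a rigid motion near the string. Identities integrated in time extend down to $t=0$ by continuity.

We denote
\[
D:=\|v\|_{H^1}^2,\qquad V:=\Pi(v\circ e).
\]
Because $\di v=0$, the trace $v\circ e$ is the sum of $V$ and a rigid motion.

The proof has three steps. At the length scale $k^{-1}$ and the time scale $k^{-2}$ the system is parabolic, and regularity persists as long as the energy in each ball of radius $k^{-1}$ is small. At larger scales the string oscillates with frequencies of order $\sqrt k$ or more. We show that viscosity removes these oscillations in a short time. Finally, we rule out concentration of energy. While the oscillations last, we compare the solution with a linear model. Afterwards we compare it with its own value at a well-chosen earlier time.

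\subsection{Statement of the main results}

\begin{thm}[Global solutions with large energy, Section \ref{sec:glob}]\label{main}
There exist absolute constants $\sigma,c_0\in(0,1)$ and $k_0\ge1$ with the following property. Let $k\ge k_0$, let $u_0\in L^2\cap L^\infty(\R^2)$ be divergence-free, and let $X_0\in C^1(\T)$ enclose the area $\pi$ as in \eqref{kin}. Put $Y_0:=\Pi X_0$. Let $u_0^\flat$ and $Y_0^\flat$ be the parts of $u_0$ and $Y_0$ with Fourier frequencies at most $k^\sigma$. Assume that
\begin{gather}
\|u_0\|^4\le c_0\log k,\qquad k\|Y_0'\|_{L^2}^2\le k^\sigma,\label{H1}\\
k^{-1}\|u_0\|_{L^\infty}+\|Y_0'\|_{L^\infty}\le c_0,\label{H2}\\
\|u_0-u_0^\flat\|^2+k\|(Y_0-Y_0^\flat)'\|_{L^2}^2\le c_0.\label{H3}
\end{gather}
Then the maximal solution of \eqref{NS}--\eqref{kin} is global. For all $t\geq 0$ it satisfies $|X(t)|_*\ge\frac12$ and $\|X'(t)\|_{L^\infty}\le2$. Moreover,
\[
E(t)\le C(1+\|u_0\|^2)\qquad\text{for all }t\ge k^{-\sigma}.
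\]
\end{thm}

The last estimate says that the initial elastic energy, which may be as large as $k^\sigma$, is dissipated almost at once.

\begin{cor}[Arbitrary initial flows]\label{cor}
Let $u_0\in L^2\cap L^\infty(\R^2)$ be any divergence-free field, and let $\mathcal K\subset C^1(\T)$ be compact. There is $k_*=k_*(u_0,\mathcal K)$ such that the solution is global whenever $k\ge k_*$ and $\sqrt k\,\Pi X_0\in\mathcal K$.
\end{cor}

Indeed, \eqref{H1}--\eqref{H3} then hold for large $k$. In particular, a circular string placed in any such flow stays regular forever if it is stiff enough.

\begin{rmk}
Conditions \eqref{H2} and \eqref{H3} only restrict the data at small scales. The first condition in \eqref{H1} asks for $k\ge\exp(C\|u_0\|^4)$. This has the same form as the classical $H^1$-bound for the 2-D Navier-Stokes equation with a no-slip boundary \cite[Chapter III]{Te}. We have not optimized $\sigma$.
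\end{rmk}

\begin{rmk}
The data are large relative to the viscosity, but not relative to the stiffness: $\|\Pi X'\|_{L^2}\le Ck^{(\sigma-1)/2}$ for all time. The theorem does not decide whether a string with a deformation of order one can become singular.
\end{rmk}

Tong and Wei proved that the limit $Re\to0$ is the Stokes problem \cite[Theorem 2.4]{TW}. Our second theorem describes the opposite limit. Let
\[
\CV:=\{\va\in H^1(\R^2):\ \di\va=0,\ \Pi(\va\circ e)=0\}
\]
be the space of fields that move the unit circle rigidly.

\begin{thm}[The infinite-Reynolds-number limit, Section \ref{sec:lim}]\label{limit}
Fix $u_0$ and $\mathcal K$ as in Corollary \ref{cor}. Let $(u^k,X^k)$ be the global solutions with data $(u_0,X_0^k)$, where $\sqrt k\,\Pi X_0^k\in\mathcal K$ and $X_0^k\to e$ in $C^1$. Then, as $k\to\infty$,
\[
u^k\to v(x-c(t),t)\ \text{ in }L^2_{loc}(\R^2\times[0,\infty)),\qquad X^k\to c(t)+e^{i(s+\theta(t))}\ \text{ in }C_{loc}([0,\infty);H^1(\T)).
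\]
Here $c(0)=0$, $\theta(0)=0$, and $v$ is the unique function in $L^\infty([0,\infty);L^2)\cap L^2_{loc}([0,\infty);\CV)$ such that $v\circ e=\dot c+i\dot\theta e$ and
\begin{equation}\label{ring}
\ip{v(t)}{\va}+\int_0^t\ip{(v-\dot c)\cdot\na v}{\va}+\ip{\na v}{\na\va}\,d\tau=\ip{u_0}{\va}
\end{equation}
for all $\va\in\CV$ and almost all $t$.
\end{thm}

Equation \eqref{ring} is the Navier-Stokes equation on both sides of a massless rigid ring that translates and rotates freely.

\section{Estimates for the Basic Quantities}\label{sec:est}
In this section and the next, $(u,X)$ is a solution on $[0,T]$ with
\begin{equation}\label{stand}
\sup_{[0,T]}\|Y'\|_{L^\infty}\le\delta_0,\qquad E(0)\le A,\qquad 1\le A\le3k^\sigma.
\end{equation}
The small absolute constant $\delta_0$ is fixed in the proof of Lemma \ref{virial}. We take $\sigma$ small and $k$ large. We write $f\lesssim g$ for $f\le CA^Cg$. The letter $I$ stands for any subinterval of $[0,T]$ of length at most $1$.

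\subsection{Summary of the estimates}
By \eqref{energy}, \eqref{Zt} and Lemma \ref{trace},
\begin{gather}
\|v\|\lesssim1,\qquad\int_ID\,dt\lesssim1,\qquad\|Z-e\|_{H^1}+\|Z-e\|_{L^\infty}<\eta_0:=C\sqrt{A/k},\label{b1}\\
|\dot c|+|\dot\theta|+\|Z_t\|_{L^2}\le C\|v\circ Z\|_{L^2}\le C\|v\|^{1/2}D^{1/4},\label{b2}\\
\|v\circ Z-v\circ e\|_{L^2}\lesssim k^{-1/4}D^{1/2}.\label{b3}
\end{gather}
In particular, the string stays in the strip $S_{\eta_0}$. We also use $\|v\|_{L^4}^2\le C\|v\|\|\na v\|$ throughout.

The first lemma gives time regularity of the flow, uniformly in $k$.

\begin{lem}\label{timereg}
If $k^{-1/3}\le h\le4^{-5}$ and $0<h'\le h$, then
\[
\int_{I\cap[h',T]}\|v(t)-v(t-h')\|^2\,dt\lesssim h^{1/10}.
\]
\end{lem}

The next two lemmas show that both the velocity of deformation and the elastic energy are small on average.

\begin{lem}\label{tracesmall}
$\displaystyle\int_I\|V\|_{L^2}^2+\|\Pi(v\circ Z)\|_{L^2}^2\,dt\lesssim k^{-1/60}$.
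\end{lem}

\begin{lem}\label{virial}
$\displaystyle\int_Ik\|Y\|_{H^{3/2}}^2\,dt\lesssim k^{-1/240}$.
\end{lem}

Set $\alpha:=1/250$ and $W:=\|V\|_{L^2}^2+kQ(Y)$. For small $\sigma$ and large $k$, these two lemmas give
\begin{equation}\label{W}
\int_IW\,dt\le k^{-\alpha}.
\end{equation}

\subsection{Estimates for $v$ and $V$}

\begin{proof}[Proof of Lemma \ref{timereg}]
Let $w:=v(t)-v(t-h')=i\na\Psi$, where $\Psi$ has mean zero on $B_2$. Put $\eta:=h^{1/5}>\eta_0$. The field $\va:=w-i\na(\chi_\eta\Psi)$ is divergence-free and vanishes near the string at all times. It satisfies $\|\na\va\|\le C\eta^{-2}\|w\|_{H^1}$. Integrating \eqref{weak} over $[t-h',t]$ gives
\[
|\ip w\va|\le\|\na\va\|\int_{t-h'}^t\big(\|\na v\|+\|v\|_{L^4}^2+|\dot c|\,\|v\|\big)\,d\tau\lesssim h^{1/2}\eta^{-2}\|w\|_{H^1}.
\]
For the remaining part, integration by parts and Lemma \ref{trace}(3) give
\[
|\ip w{i\na(\chi_\eta\Psi)}|=|\ip{\operatorname{curl}w}{\chi_\eta\Psi}|\le C\eta^{1/2}\|\na w\|\,\|w\|.
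\]
Hence $\|w\|^2\lesssim h^{1/10}\|w\|_{H^1}$. Integrate in $t$ and use \eqref{b1}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tracesmall}]
Take $h:=k^{-1/3}$. The times $t\le h$ contribute $\lesssim\int_0^hD^{1/2}\,dt\lesssim h^{1/2}$. For $t\ge h$, let $\bar V(t)$ be the average of $V$ over $[t-h,t]$. With $w$ as above, $\|V(t)-V(t-h')\|_{L^2}^2\le C\|w\|\|w\|_{H^1}$. So Lemma \ref{timereg} gives
\[
\int_{I\cap[h,T]}\|V-\bar V\|_{L^2}^2\,dt\lesssim h^{1/20}.
\]
By \eqref{Zt} and \eqref{b1}--\eqref{b3}, $\|V-Y_t\|_{L^2}\lesssim k^{-1/4}D^{1/2}$. The average of $Y_t$ over $[t-h,t]$ has $L^2$-norm $\lesssim k^{-1/2}h^{-1}=k^{-1/6}$. Therefore $\int_{I\cap[h,T]}\|\bar V\|_{L^2}^2\,dt\lesssim k^{-1/3}$. This proves the bound for $V$. The other bound follows from \eqref{b3}.
\end{proof}

\subsection{Estimates for $Y$}

\begin{proof}[Proof of Lemma \ref{virial}]
Let $\Phi(x):=x+\chi_{1/4}(r)(Z-e)(\vt)$. Then $\Phi\circ e=Z$ and $|\na\Phi-\mathrm{Id}|\le C\delta_0$. With the extension operator $\CB$ of Lemma \ref{ext}, put
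\[
\Xi:=\CB\Lambda Y,\qquad\va:=\Xi\circ\Phi^{-1}.
\]
Then $\va\circ Z=\Lambda Y$. Since $\di\Xi=0$, we have
\[
\|\va\|\le C\|Y\|_{H^{1/2}}\lesssim k^{-1/2},\qquad\|\na\va\|\le C\|Y\|_{H^{3/2}},\qquad\|\di\va\|\le C\delta_0\|Y\|_{H^{3/2}}.
\]
Also $Q(Y,\Lambda Y)\ge c\|Y\|_{H^{3/2}}^2$ for an absolute $c>0$. Inserting $\va$ in \eqref{weak} and using \eqref{press}, we find
\begin{equation}\label{vir}
ck\|Y\|_{H^{3/2}}^2+\frac d{dt}\ip v\va\le\ip v{\va_t}+\big(C\delta_0k\|Y\|_{H^{3/2}}+CA^CD^{1/2}\big)\|Y\|_{H^{3/2}}.
\end{equation}
We fix $\delta_0\le1/10$ so small that $C\delta_0\le c/2$ and Lemma \ref{trace} applies.

It remains to bound $\ip v{\va_t}$. Write $\hat v:=v\circ\Phi$, whose $L^2$- and $H^1$-norms are comparable to those of $v$. By \eqref{Zt},
\[
\va_t\circ\Phi=\CB\Lambda\Pi(v\circ Z)-\dot\theta\,\CB\Lambda Y'-\Phi_t\cdot(\na\va)\circ\Phi.
\]
The second term contributes at most $C|\dot\theta|\|v\|\|Y\|_{H^{3/2}}$. For the third, the Agmon inequality in $\vt$ and \eqref{b2} give
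\[
\big\||\hat v||\Phi_t|\big\|^2\le C\|Z_t\|_{L^2}^2\int_{1/2}^{3/2}\sup_\vt|\hat v|^2\,dr\le C\|Z_t\|_{L^2}^2\|v\|\,\|v\|_{H^1}\lesssim D.
\]
So these two contributions are $\lesssim D^{1/2}\|Y\|_{H^{3/2}}$.

We split the first term with $P_n$, where $n:=k^{1/120}$. The low modes have $L^2(\R^2)$-norm at most $Cn^{1/2}\|\Pi(v\circ Z)\|_{L^2}$. The high modes have norm at most $CD^{1/2}$ and are supported in $S_{1/n}$, where the $L^2$-norm of $\hat v$ is at most $Cn^{-1/2}D^{1/2}$. By Lemma \ref{tracesmall}, the time integral of this contribution is
\[
\lesssim n^{1/2}k^{-1/120}+n^{-1/2}=2k^{-1/240}.
\]
Now integrate \eqref{vir} over $I$ and apply Young's inequality. The remaining terms are $\lesssim k^{-1/2}$.
\end{proof}

\section{Non-concentration of the Energy}\label{sec:conc}
In this section we take $A=3k^\sigma$, which bounds $E(0)$ under \eqref{H1} when $k$ is large. Define
\[
\tau_1:=k^{-\alpha/10},\qquad N:=k^{2\sigma}.
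\]
Note that $N\lesssim1$. We choose $\sigma\le\alpha/10$ so small that every quantity $\lesssim\tau_1^{1/8}$ below tends to zero as $k\to\infty$. The local energy at the scale $k^{-1}$ is
\[
E_{loc}(t):=\sup_{x}\int_{|y-x|<1/k}|v(y,t)|^2\,dy+\sup_s\,k\int_{|s'-s|<1/k}|Y'(s',t)|^2\,ds'.
\]

\begin{prop}\label{noconc}
Let $c_0\in(0,1)$. Assume \eqref{H1}, \eqref{H3} and \eqref{stand}. If $k$ is large enough, depending only on $c_0$, then
\[
E_{loc}(t)\le Cc_0\ \text{ on }[0,T],\qquad E(t)\le C(1+\|u_0\|^2)\ \text{ on }[\tau_1,T].
\]
\end{prop}

At each time we will find a pair $(\bar v,\bar Y)$ such that
\begin{equation}\label{goal}
\|v-\bar v\|^2+kQ(Y-\bar Y)\le Cc_0,\qquad\|\bar v\|\lesssim1,\qquad\|\na\bar v\|+k\|\bar Y'\|_{L^\infty}\lesssim k^{1/2}.
\end{equation}
This implies $E_{loc}\le Cc_0$, because the local energy of $(\bar v,\bar Y)$ is at most $Ck^{-1}\|\bar v\|_{L^4}^2+C\|\bar Y'\|_{L^\infty}^2\lesssim k^{-1/2}$.

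\subsection{A linear model for the oscillations}
The exact linearization about the circle has a thin boundary layer. Its large shear makes it a poor test function along the displaced string. We therefore use a model in which the strip $S_{\eta_0}$ contains no such layer. Let
\[
\CH:=\{\va=i\na\Psi\in H^1(\R^2):\ P_N\va=\va,\ \ \Psi_{rr}=0\text{ in }S_{\eta_0}\}.
\]
In the strip, $\Psi=g(\vt)+(r-1)b(\vt)$ with trigonometric polynomials $g,b$ of degree at most $N$. Hence
\begin{equation}\label{C2}
\|\va\|_{C^2(S_{\eta_0})}\lesssim\|\va\circ e\|_{L^2}\le C\|\va\|_{H^1}\qquad\text{for }\va\in\CH.
\end{equation}

\begin{lem}\label{lift}
Let $w\in H^1$ be divergence-free, let $d$ be a real trigonometric polynomial of degree at most $N$, and let $\eta\in[\eta_0,\frac14]$. Put $\mu:=\|d\|_{L^2}+\eta_0^{1/2}\|\na w\|$. There is $\va\in\CH$ such that $\xi:=\va-P_Nw$ satisfies $\xi\circ e=i\,d\,e$ and
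\[
\|\xi\|\lesssim\eta^{1/2}\mu,\qquad\|\na\xi\|_{L^2(\R^2\setminus S_{\eta_0})}\lesssim\eta^{-1/2}\mu,\qquad\|\na\xi\|_{L^2(S_{\eta_0})}\lesssim\eta_0^{-1/2}\mu.
\]
\end{lem}

\begin{proof}
Let $P_Nw=i\na\Psi$. In $S_{\eta_0}$ define
\[
\Theta:=\Psi(1,\vt)+(r-1)\big(\Psi_r(1,\vt)+d(\vt)\big)-\Psi(r,\vt).
\]
Extend $\Theta$ to each side of the strip as the affine function of $r$ that makes $\Theta$ and $\Theta_r$ continuous. Set $\xi:=i\na(\chi_\eta\Theta)$. Then $\va\in\CH$, and $\xi$ has the stated trace.

We have $\Theta_{rr}=-\Psi_{rr}$ in the strip and $\Theta_{rr}=0$ outside it. Therefore $\|\Theta_r(r,\cdot)\|_{L^2}\le C\mu$ and $\|\Theta(r,\cdot)\|_{L^2}\le C|r-1|\mu$. Each angular derivative costs a factor $N\lesssim1$. The three bounds follow.
\end{proof}

We now choose the initial data of the model. Let $v_0^\flat$ and $\bar Y(0)$ be $u_0^\flat$ and $Y_0^\flat$ written in the moving frame. Let $v_0^\flat=i\na\Psi_0$, where $\Psi_0$ has mean zero on $B_3$. Take a cutoff $\zeta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$, and put
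\[
v^{in}:=i\na(\zeta\Psi_0),\qquad\phi:=v_0^\flat-v^{in}.
\]
Both fields have $L^2$-norm at most $C\|u_0\|$ and $H^1$-norm at most $Ck^\sigma\|u_0\|$. The field $\phi$ vanishes on $B_2$. Since $v^{in}$ is supported in $B_3$,
\[
\|v^{in}-P_Nv^{in}\|\le CN^{-1}\|v^{in}\|_{H^1}\le Ck^{-\sigma}\|u_0\|.
\]
Let $\bar u(0)\in\CH$ be given by Lemma \ref{lift} with $w=v^{in}$, $d=0$ and $\eta=\eta_0$. Then $\|\bar u(0)\|_{H^1}\lesssim1$, and $\|\bar u(0)-v^{in}\|$ tends to zero as $k\to\infty$.

The model is the following system for $\bar u(t)\in\CH$ and $\bar Y(t)$:
\begin{equation}\label{model}
\ip{\bar u_t}\va+\ip{\na\bar u}{\na\va}+kQ(\bar Y,\va\circ e)=0\quad\text{for all }\va\in\CH,\qquad\bar Y_t=\Pi(\bar u\circ e).
\end{equation}
Note that $\bar Y=P_N\Pi\bar Y$ for all time.

\begin{lem}\label{modelest}
The model has a unique solution on $[0,2\tau_1]$, and
\begin{gather}
\sup_t\big(\|\bar u\|^2+kQ(\bar Y)\big)+\int_0^{2\tau_1}\|\bar u\|_{H^1}^2\,dt\lesssim1,\label{m1}\\
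\sup_t\|\bar u\|_{H^1}^2+\int_0^{2\tau_1}\|\bar u_t\|^2\,dt\lesssim k\tau_1^{1/2},\label{m2}\\
\int_0^{2\tau_1}\|\bar u\|_{L^4}^4\,dt\lesssim\tau_1^{1/2}.\label{m3}
\end{gather}
Moreover, for $h:=k^{-1/3}$ and $h\le t\le2\tau_1$,
\begin{equation}\label{m4}
\Big\|\frac1h\int_{t-h}^t\bar u\,d\tau\Big\|\le C(1+\|u_0\|).
\end{equation}
\end{lem}

\begin{proof}
Taking $\va=\bar u$ gives the energy identity, hence \eqref{m1} and uniqueness. Taking $\va=\bar u_t$ gives
\[
\|\bar u_t\|^2+\frac d{dt}\Big(\frac12\|\na\bar u\|^2+kQ(\bar Y,\bar Y_t)\Big)=kQ(\bar Y_t).
\]
By the trace inequality, $Q(\bar Y_t)\le CN^2\|\bar u\circ e\|_{L^2}^2\lesssim\|\bar u\|_{H^1}$. So the time integral of the right-hand side is $\lesssim k\tau_1^{1/2}$. Also
\[
k|Q(\bar Y,\bar Y_t)|\le CA^Ck^{1/2}\|\bar u\|_{H^1}^{1/2}\le\tfrac14\|\bar u\|_{H^1}^2+CA^Ck^{2/3}.
\]
This proves \eqref{m2}. Both estimates hold for Galerkin approximations in $\CH$, which gives existence.

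For \eqref{m3}, recall that the components of $\bar u$ have angular degree at most $N+1$. Hence
\[
\int_{r>1/2}|\bar u|^4\,dx\le CN\|\bar u\|^2\sup_{r>1/2}\|\bar u(r,\cdot)\|_{L^2}^2\lesssim\|\bar u\|_{H^1}.
\]
In $B_{1-\eta_0}$ the vorticity of $\bar u$ solves the heat equation. This follows by taking $\va=P_N(i\na\psi)$ with $\psi\in C_c^\infty(B_{1-\eta_0})$. Its local energy inequality, \eqref{m1} and $\|\bar u(0)\|_{H^1}\lesssim1$ give $\|\operatorname{curl}\bar u\|_{L^2(B_{3/4})}\lesssim1$. Thus $\|\bar u\|_{H^1(B_{1/2})}\lesssim1$, and \eqref{m3} follows.

For \eqref{m4}, split the solution by linearity. The part with data $(\bar u(0),0)$ has $L^2$-norm at most $\|\bar u(0)\|\le C(1+\|u_0\|)$. Let $(\tilde u,\tilde Y)$ be the part with data $(0,\bar Y(0))$. Choose $U_0=i\na\big(\chi_{1/4}(g+(r-1)b)\big)\in\CH$ with $U_0\circ e=\bar Y(0)$. Then $\|U_0\|_{H^1}\lesssim k^{-1/2}$. The field $U:=U_0+\int_0^t\tilde u\,d\tau$ satisfies $\Pi(U\circ e)=\tilde Y$. Integrate \eqref{model} in time and take $\va=U$:
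\[
\frac12\frac d{dt}\Big(\|U\|^2+kQ\Big(\int_0^t\tilde Y\,d\tau\Big)\Big)+\|\na U\|^2=\ip{\na U_0}{\na U}.
\]
Hence $\|U\|\lesssim k^{-1/2}$. So the average of $\tilde u$ over $[t-h,t]$ has norm $\lesssim k^{-1/6}$.
\end{proof}

\subsection{The initial layer}

\begin{proof}[Proof of Proposition \ref{noconc} for $t\le2\tau_1$]
All time integrals in this proof are over $[0,\min(T,2\tau_1)]$. Put $\bar v:=\bar u+\phi$ and
\[
\CE:=\|v-\bar v\|^2+kQ(Y-\bar Y).
\]
By \eqref{H3} and the choice of the data, $\CE(0)\le Cc_0$. The field $P_N\phi$ belongs to $\CH$ and has zero trace, so $\ip{\bar u_t}\phi=-\ip{\na\bar u}{\na\phi}$. We combine the two energy identities, \eqref{weak} with $\va=\bar v$, and \eqref{Zt}. This gives
\begin{equation}\label{rel}
\frac12\frac{d\CE}{dt}+\|\na(v-\bar u)\|^2=R_1+R_2-R_3,
\end{equation}
where
\begin{align*}
R_1&:=\ip{\na(v-\bar u)}{\na\phi}+\ip{(v-\dot c)\cdot\na v}{\bar v},\\
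R_2&:=kQ(Y,\bar u\circ Z-\bar u\circ e)+k\dot\theta\,Q(Y',\bar Y),\\
R_3&:=\ip v{\bar u_t}+\ip{\na v}{\na\bar u}+kQ(\bar Y,v\circ Z).
\end{align*}

For $R_1$, we use $\|\phi\|_{H^1}\lesssim1$ and \eqref{b2}:
\[
|R_1|\lesssim D^{1/2}+\|\bar u\|_{H^1}+\|v\|_{L^4}D^{1/2}\|\bar v\|_{L^4}+D^{3/4}.
\]
By \eqref{m1}, \eqref{m3} and H\"older's inequality, $\int|R_1|\,dt\lesssim\tau_1^{1/8}$.

For $R_2$, \eqref{C2} and \eqref{b1} give $\|\bar u\circ Z-\bar u\circ e\|_{H^1}\lesssim k^{-1/2}\|\bar u\|_{H^1}$. Also $Q(Y',\bar Y)=-Q(Y,\bar Y')$, and both $\|Y\|_{H^1}$ and $\|\bar Y\|_{H^2}$ are $\lesssim k^{-1/2}$. So $|R_2|\lesssim\|\bar u\|_{H^1}+|\dot\theta|$, and $\int|R_2|\,dt\lesssim\tau_1^{1/2}$.

The term $R_3$ is the residual of the model tested with $v$. Write
\[
P_N(v\circ Z-v\circ e)=(d_1+id_2)e,
\]
with real trigonometric polynomials $d_1,d_2$ of degree at most $N$. By \eqref{b3}, $\|d_2\|_{L^2}\lesssim k^{-1/4}D^{1/2}$. The normal component is smaller:
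\begin{equation}\label{d1}
\|d_1\|_{L^2}\lesssim k^{-1/2}D^{1/2}.
\end{equation}
To see this, let $v=i\na\Psi$. Then $v(Z)\cdot(-iZ')=-(\Psi\circ Z)'$, and the same holds with $e$ in place of $Z$. Since $e=-iZ'+i(Z-e)'$, any real trigonometric polynomial $f$ of degree at most $N$ satisfies
\[
\int_\T fd_1\,ds=\int_\T f'\,(\Psi\circ Z-\Psi\circ e)\,ds+\int_\T f\,v(Z)\cdot i(Z-e)'\,ds.
\]
Integrating $\na\Psi$ along the segments from $e(s)$ to $Z(s)$, and applying Lemma \ref{trace} to the intermediate curves, gives $\|\Psi\circ Z-\Psi\circ e\|_{L^2}\le C\eta_0D^{1/2}$. The last integral is at most $C\|f\|_{L^\infty}\eta_0D^{1/2}$. Taking $f=d_1$ proves \eqref{d1}.

Apply Lemma \ref{lift} with $w=v$, $d=d_2$ and $\eta:=k^{-1/2}\tau_1^{-1/4}\ge\eta_0$. Here $\mu\lesssim k^{-1/4}D^{1/2}$. In $R_3$ we may replace $v$ by $P_Nv$ in the first two terms, and $v\circ Z$ by $P_N(v\circ Z)$ in the third. Subtracting \eqref{model} with the resulting $\va$, we obtain
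\[
R_3=-\ip\xi{\bar u_t}-\ip{\na\xi}{\na\bar u}+kQ(\bar Y,d_1e).
\]
By \eqref{C2}, $\|\na\bar u\|_{L^2(S_{\eta_0})}\lesssim\eta_0^{1/2}\|\bar u\|_{H^1}$. Hence
\[
|R_3|\lesssim D^{1/2}\Big(k^{-1/2}\tau_1^{-1/8}\|\bar u_t\|+\big(\tau_1^{1/8}+k^{-1/4}\big)\|\bar u\|_{H^1}+1\Big).
\]
By \eqref{m1} and \eqref{m2}, $\int|R_3|\,dt\lesssim\tau_1^{1/8}$.

Thus \eqref{rel} gives $\CE\le Cc_0$ for large $k$. The other bounds in \eqref{goal} follow from \eqref{m1} and \eqref{m2}.
\end{proof}

\begin{proof}[Proof of the bound on $E$ in Proposition \ref{noconc}]
Suppose $T\ge\tau_1$. Let $v_h(t)$ be the average of $v$ over $[t-h,t]$, where $h=k^{-1/3}$. By \eqref{m4} and $\CE\le Cc_0$, we have $\|v_h(t)\|\le C(1+\|u_0\|)$ for $h\le t\le\tau_1$. By Lemma \ref{timereg} and \eqref{W},
\[
\int_{\tau_1/2}^{\tau_1}\|v-v_h\|^2+W\,dt\le2k^{-\alpha}\le\frac{\tau_1}2.
\]
So $\|v-v_h\|^2+W\le1$ at some time in $[\tau_1/2,\tau_1]$. Since $E$ is non-increasing,
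\begin{equation}\label{A1}
E(t)\le A_1:=C(1+\|u_0\|^2)\qquad\text{for }t\in[\tau_1,T].\qedhere
\end{equation}
\end{proof}

\subsection{Later times}

\begin{proof}[Proof of Proposition \ref{noconc} for $t\ge2\tau_1$]
By \eqref{energy}, \eqref{A1} and \eqref{W},
\[
\int_{\tau_1^2}^{\tau_1}\big(A_1^{-1}D+k^\alpha W\big)(t-\tau)\,d\tau\le C,\qquad\text{whereas}\qquad\int_{\tau_1^2}^{\tau_1}\frac{d\tau}\tau=\frac\alpha{10}\log k.
\]
Hence there is $\tau\in[\tau_1^2,\tau_1]$ such that, at the time $t_1:=t-\tau\ge\tau_1$,
\begin{equation}\label{good}
\tau D(t_1)\le\frac{CA_1}{\log k},\qquad\tau W(t_1)\le\frac{Ck^{-\alpha}}{\log k}.
\end{equation}
For large $k$ this implies $D(t_1)\le k^{\alpha/5}$ and $W(t_1)\le k^{-4\alpha/5}$.

Apply Lemma \ref{rigid} to $v(t_1)$ with $\eta:=k^{-\alpha/5}$. We obtain a time-independent divergence-free field $\bar v$, rigid near the string, such that
\[
\|\bar v-v(t_1)\|\le Ck^{-\alpha/10},\qquad K:=\|\na\bar v\|^2\le C(D(t_1)+1).
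\]
Put $w:=v-\bar v$. On $[t_1,t]$ both $\|\bar v\|^2$ and $\|w\|^2$ are at most $CA_1$. The elastic force does no work on $\bar v$. So \eqref{energy} and \eqref{weak} give
\[
\frac12\frac d{dt}\big(\|w\|^2+kQ(Y)\big)+\|\na w\|^2=-\ip{\na w}{\na\bar v}+\ip{\bar v\cdot\na w}{\bar v}-\ip{w\cdot\na\bar v}w+\ip{\dot c\cdot\na\bar v}w.
\]
The first three terms on the right are bounded by $C(A_1K)^{1/2}\|\na w\|$. The last is bounded by $|\dot c|K^{1/2}\|w\|$, and $\int_{t_1}^t|\dot c|\le C(\tau A_1)^{1/2}$ by \eqref{b2}. Integrating in time and using Young's inequality, we get
\[
\sup_{[t_1,t]}\big(\|w\|^2+kQ(Y)\big)\le Ck^{-\alpha/5}+CA_1\tau K\le Ck^{-\alpha/5}+\frac{CA_1^2}{\log k}+CA_1\tau_1.
\]
By \eqref{H1}, the right-hand side is at most $Cc_0$ for large $k$. This proves \eqref{goal} with $\bar Y=0$.
\end{proof}

\section{Global Solutions for Large Initial Data}\label{sec:glob}

\subsection{Estimates at the scale $k^{-1}$}
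We need a smoothing estimate whose constants do not depend on $k$.

\begin{lem}\label{local}
There are absolute constants $\epsilon_0,t_*\in(0,1)$ and $C_1\ge1$ with the following property. Let $k^{-1/3}\le\epsilon\le\epsilon_0$. Suppose that at some time $t_0<T_*$,
\begin{equation}\label{small}
k^{-1}\|u\|_{L^\infty}+\|\Pi X'\|_{L^\infty}\le\epsilon.
\end{equation}
Then $T_*>t_0+t_*k^{-2}$, and $\|\Pi X'\|_{L^\infty}\le C_1\epsilon$ on $[t_0,t_0+t_*k^{-2}]$. At the end of this interval,
\[
k^{-4/3}[u]_{1/3}+k^{-1/3}[\Pi X']_{1/3}\le C_1\epsilon.
\]
\end{lem}

\begin{proof}
Shift $t_0$ to $0$. Multiply $x$, $s$ and $X$ by $k$, multiply $t$ by $k^2$, and divide $u$ by $k$. This leaves $X'$ unchanged. It turns \eqref{NS} into the same equation with coefficient $1$, with $s\in\R/2\pi k\mathbb Z$. The operator $\Lambda$ now denotes $(-\pa_s^2)^{1/2}$ on this circle.

Let $u_X$ be the Stokes flow generated by the string, and let $g_X:=u_X\circ X+\frac14\Lambda X$. The mild formulation of \cite{TW} reads
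\begin{align*}
u(t)&=e^{t\Delta}u(0)+F(t)+B(t),\\
X(t)&=e^{-t\Lambda/4}X(0)+\mathcal I\big[g_X+w\circ X\big](t),\qquad w:=e^{t\Delta}(u(0)-u_{X(t)})+H+B.
\end{align*}
Here $\mathcal I[G](t):=\int_0^te^{-(t-\tau)\Lambda/4}G(\tau)\,d\tau$. With $r:=t-\tau$ and the Leray projection $\mathbb P$,
\begin{gather*}
F:=-\int_0^t\Delta e^{r\Delta}u_{X(\tau)}\,d\tau,\qquad H:=-\int_0^t\Delta e^{r\Delta}(u_{X(\tau)}-u_{X(t)})\,d\tau,\\
B:=-\int_0^te^{r\Delta}\,\mathbb P\di(u\otimes u)(\tau)\,d\tau.
\end{gather*}
We use the following estimates from \cite[Lemmas 3.1, 3.2, 3.10, 3.17 and A.4]{TW}. They hold for curves $X,\tilde X$ with well-stretched constants at least $\frac12$, derivatives bounded by $2$, and $\|X'-\tilde X'\|_{L^\infty}\le\frac14$:
\begin{gather}
[u_X]_{1/3}+r^{5/6}\|\Delta e^{r\Delta}u_X\|_{L^\infty}\le C[X']_{1/3},\qquad[g_X]_{2/3}\le C[X']_{1/3}^2,\label{t1}\\
t^{1/3}[F(t)]_{1/3}\le C\sup_{\tau\le t}\tau^{1/3}[X'(\tau)]_{1/3},\label{t2}\\
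\begin{split}
[\Delta e^{r\Delta}(u_X-u_{\tilde X})]_{1/2}&\le Cr^{-5/4}\|X'-\tilde X'\|_{L^\infty}\\
&\quad+Cr^{-19/12}\Big(\big([X']_{1/3}+[\tilde X']_{1/3}\big)\|X-\tilde X\|_{L^\infty}+[X-\tilde X]_{1/3}\Big),
\end{split}\label{t3}\\
\|\mathcal I[G]'(t)\|_{L^\infty}+t^{1/3}\big[\mathcal I[G]'(t)\big]_{1/3}\le C\sup_{\tau\le t}\tau^\beta[G(\tau)]_\beta,\qquad\beta=\tfrac12,\ \tfrac23.\label{t4}
\end{gather}
Estimate \eqref{t3} is the interpolation of the cases of zero and one derivative in \cite[Lemma 3.17]{TW}. All these estimates are invariant under dilation, so $C$ does not depend on $k$.

For $T\le1$ within the lifespan, set
\[
m=m(T):=\sup_{0<t\le T}\Big(\|X'(t)-X'(0)\|_{L^\infty}+t^{1/3}[X'(t)]_{1/3}+t^{1/3}\|u(t)\|_{L^\infty}\Big).
\]
By the regularity recalled in Section \ref{sec:pre}, $m$ is continuous and $m(0^+)=0$. Suppose that $m\le1/20$. If $\epsilon_0$ is small, the curves $X(t)$ then satisfy the conditions above.

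The bound $\|u\|_{L^\infty}\le m\tau^{-1/3}$ and the heat kernel estimates give
\[
\|B\|_{L^\infty}\le Cm^2t^{-1/6},\qquad[B]_{1/3}\le Cm^2t^{-1/3},\qquad[B]_{1/2}\le Cm^2t^{-5/12}.
\]
By \eqref{t1}, $\|F\|_{L^\infty}\le Cmt^{-1/6}$. Together with \eqref{t2}, this yields
\begin{equation}\label{ub}
t^{1/3}\|u\|_{L^\infty}\le\epsilon+Cmt^{1/6},\qquad t^{1/3}[u]_{1/3}\le C(\epsilon+m).
\end{equation}
Since $X_t=u\circ X$, it follows that
\[
\|X(t)-X(\tau)\|_{L^\infty}+[X(t)-X(\tau)]_{1/3}\le C(\epsilon+m)r\tau^{-1/3}.
\]
Interpolating with the bound for $[X']_{1/3}$ gives $\|X'(t)-X'(\tau)\|_{L^\infty}\le C(\epsilon+m)r^{1/3}\tau^{-1/3}$. Therefore \eqref{t3} implies
\[
[H]_{1/2}\le C(\epsilon+m)\int_0^t\big(r^{-11/12}\tau^{-1/3}+r^{-7/12}\tau^{-2/3}\big)\,d\tau\le C(\epsilon+m)t^{-1/4}.
\]
Also $[e^{t\Delta}u(0)]_{1/2}\le C\epsilon t^{-1/4}$, and $[e^{t\Delta}u_{X(t)}]_{1/2}\le Cmt^{-5/12}$ by \eqref{t1}. Altogether,
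\[
t^{1/2}[w\circ X]_{1/2}\le C(\epsilon+m)t^{1/12},\qquad t^{2/3}[g_X]_{2/3}\le Cm^2.
\]
The curve $X(0)$ is a circle of radius about $k$ plus $\Pi X(0)$. So the term $e^{-t\Lambda/4}X(0)$ contributes at most $C(k^{-1/3}+\epsilon)$ to $m$. By \eqref{t4} and \eqref{ub},
\[
m\le C\epsilon+Cm^2+CT^{1/12}m.
\]
Choose $t_*$ and $\epsilon_0$ small. By continuity, $m\le C\epsilon$ for all $T\le t_*$ within the lifespan. These bounds, together with the $L^2$-bound on $u$, exclude each of the three blow-up scenarios up to the time $t_*$. The stated estimates follow from $m\le C\epsilon$ and \eqref{ub} after undoing the scaling.
\end{proof}

\subsection{Proof of the solution being global}

\begin{proof}[Proof of Theorem \ref{main}]
The constants $\delta_0$ and $\sigma$ have been fixed. Put $\epsilon:=\min(\epsilon_0,\delta_0/C_1)$. We will choose $c_0\le\epsilon$ and then $k_0\ge\epsilon^{-3}$. By \eqref{H2} and the area constraint, $X_0$ is $C^1$-close to a unit circle, so $|X_0|_*>0$.

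Let $t_j:=jt_*k^{-2}$. We prove by induction that the solution exists on $[0,t_j]$, that $\|\Pi X'\|_{L^\infty}\le\delta_0$ there, and that \eqref{small} holds at $t_j$. For $j=0$ this is \eqref{H2}.

Assume the claim for $j$. By Lemma \ref{local}, the solution exists on $[0,t_{j+1}]$ and satisfies \eqref{stand} there. Proposition \ref{noconc} then gives $E_{loc}(t_{j+1})\le Cc_0$. For $0<\ell\le1$, compare the value at a point with the average over the ball, or the interval, of radius $\ell/k$ around it. With the H\"older bounds of Lemma \ref{local}, we obtain at the time $t_{j+1}$
\[
k^{-1}\|u\|_{L^\infty}+\|\Pi X'\|_{L^\infty}\le C_1\epsilon\,\ell^{1/3}+C\ell^{-1}c_0^{1/2}.
\]
Take $\ell:=(2C_1)^{-3}$, and then choose $c_0$ so that the last term is at most $\epsilon/2$. Finally, take $k_0$ as large as Proposition \ref{noconc} requires for this $c_0$. None of these choices depends on $j$, so the induction closes and $T_*=\infty$.

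The bounds on $|X|_*$ and $\|X'\|_{L^\infty}$ follow from $\|\Pi X'\|_{L^\infty}\le\delta_0$, since $|X|_*\ge\frac2\pi\varrho-\delta_0$. The bound on $E$ is contained in Proposition \ref{noconc}, because $\tau_1\le k^{-\sigma}$.
\end{proof}

\section{The Infinite-Reynolds-number Limit}\label{sec:lim}

\begin{proof}[Proof of Theorem \ref{limit}]
The energies are bounded independently of $k$. So Section \ref{sec:est} applies with a fixed $A$, and $v^k$ is bounded in $L^\infty_tL^2$ and locally in $L^2_tH^1$. By Lemma \ref{timereg} and the Kolmogorov-Riesz theorem, a subsequence of $v^k$ converges to some $v$, strongly in $L^2_{loc}(\R^2\times[0,\infty))$ and weakly in $L^2_{t,loc}H^1$. By Lemma \ref{tracesmall}, $v(t)\in\CV$ for almost every $t$.

By \eqref{b2}, $c^k$ and $\theta^k$ are bounded in $H^1_{loc}$, so along a further subsequence they converge locally uniformly. The Fourier modes $0$ and $1$ of \eqref{Zt}, together with \eqref{b3}, give $v\circ e=\dot c+i\dot\theta e$ in the limit. With \eqref{b1}, this proves the stated convergence along the subsequence.

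Let $\va\in\CV$ be rigid near the unit circle. For large $k$ the right-hand side of \eqref{weak} vanishes for this $\va$. We pass to the limit in the time integral of \eqref{weak}. The products $v^k\otimes v^k$ converge weakly in $L^2$ on bounded time intervals. In the term containing $\dot c^k$, this factor converges weakly in $L^2_t$, while $\int v^k\cdot\pa_j\va\,dx$ converges strongly. We obtain \eqref{ring} for such $\va$. By Lemma \ref{rigid} with $V=0$ and $\eta\to0$, these fields are dense in $\CV$.

It remains to prove uniqueness, which also gives convergence of the whole family. Let $v_1,v_2$ solve \eqref{ring}, and put $w:=v_1-v_2$. Then $w_t\in L^2_{loc}\CV'$ and $w(0)=0$, so we may test with $w$. The trace inequality gives $|\dot c_1-\dot c_2|\le C\|w\|_{H^1}$. Hence
\[
\frac12\frac d{dt}\|w\|^2+\|\na w\|^2=-\ip{(w-\dot c_1+\dot c_2)\cdot\na v_2}w\le C\|w\|\,\|w\|_{H^1}\|\na v_2\|.
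\]
Young's and Gronwall's inequalities give $w=0$.
\end{proof}

\appendix
\section{Trace Estimates and Calculus Results}\label{sec:app}

\begin{lem}\label{trace}
Let $Z:\T\to\R^2$ be sufficiently close to $e$ in $C^1$, and let $f\in H^1(\R^2)$. Then:
\begin{enumerate}
\item $\|f\circ Z\|_{\dot H^{1/2}}\le C\|\na f\|$ and $\|f\circ Z\|_{L^2}^2\le C\|f\|\,\|f\|_{H^1}$;
\item $\|f\circ Z-f\circ e\|_{L^2}\le Cd^{1/2}\|f\|_{H^1}$, where $d:=\|Z-e\|_{L^\infty}$;
\item $\|f\|_{L^2(S_\eta)}\le C\eta^{1/2}\|f\|_{H^1(B_2)}$ for $\eta\le\frac12$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $x\mapsto x+\chi_{1/4}(r)(Z-e)(\vt)$ is bi-Lipschitz and takes $e$ to $Z$. This reduces (1) to the trace inequalities on a circle. Integrating those inequalities in $r$ gives (3).

For (2), let $f_d$ be the mollification of $f$ at the scale $d$. Since $\|f-f_d\|\le Cd\|\na f\|$, part (1) bounds the traces of $f-f_d$ on both curves by $Cd^{1/2}\|f\|_{H^1}$. Moreover,
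\[
|f_d(Z(s))-f_d(e(s))|^2\le C\int_{|x-e(s)|<2d}|\na f|^2\,dx.
\]
Integrating in $s$ gives at most $Cd\|\na f\|^2$.
\end{proof}

\begin{lem}\label{ext}
There is a real-linear operator $\CB$, acting on functions $U:\T\to\R^2$ with $\Pi U=U$, such that $\CB U$ is divergence-free, $(\CB U)\circ e=U$, and
\[
\|\CB U\|\le C\|U\|_{H^{-1/2}},\qquad\|\na\CB U\|\le C\|U\|_{H^{1/2}}.
\]
If $P_nU=0$, then $\CB U$ is supported in $S_{1/n}$.
\end{lem}

\begin{proof}
Since $\hat U_1=0$, we can write $U=(-g'+ib)e$ with real periodic functions $g,b$ and $\hat g_0=0$. Put $\eta_m:=\frac14(1+|m|)^{-1}$ and
\[
\CB U:=i\na\sum_m\chi_{\eta_m}(r)\big(\hat g_m+(r-1)\hat b_m\big)e^{im\vt}.
\]
The modes are orthogonal, and the $m$-th one is supported in a strip of width $C\eta_m$. For $j=0,1$, the squared $L^2$-norm of its $j$-th derivative is therefore at most $C\eta_m^{1-2j}(|m\hat g_m|^2+|\hat b_m|^2)$. Summing over $m$ proves the bounds.
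\end{proof}

\begin{lem}\label{rigid}
Let $v\in H^1(\R^2)$ be divergence-free, with $v\circ e=a+i\omega e+V$ and $V=\Pi(v\circ e)$. For $\eta\le\frac14$ put
\[
\Gamma:=\|\na(v-i\omega x)\|_{L^2(S_{2\eta})}\le C\|v\|_{H^1}.
\]
There is a divergence-free field $\bar v$, equal to $a+i\omega x$ on $S_\eta$, such that
\[
\|\bar v-v\|\le C\big(\eta\Gamma+\eta^{-1/2}\|V\|_{L^2}\big),\qquad\|\na(\bar v-v)\|\le C\big(\Gamma+\eta^{-3/2}\|V\|_{L^2}\big).
\]
\end{lem}

\begin{proof}
Write $v-a-i\omega x=i\na\Theta$, where $\Theta$ has mean zero on the unit circle. On that circle, $\Theta$ and $\na\Theta$ have $L^2$-norm at most $C\|V\|_{L^2}$. Integrating in $r$ gives
\begin{align*}
\|\na\Theta\|_{L^2(S_{2\eta})}&\le C\big(\eta^{1/2}\|V\|_{L^2}+\eta\Gamma\big),\\
\|\Theta\|_{L^2(S_{2\eta})}&\le C\big(\eta^{1/2}\|V\|_{L^2}+\eta^2\Gamma\big).
\end{align*}
The field $\bar v:=v-i\na(\chi_\eta\Theta)$ has the required properties.
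\end{proof}

\begin{thebibliography}{99}
\bibitem{BMN} A. Babin, A. Mahalov, B. Nicolaenko, Global regularity of 3D rotating Navier-Stokes equations for resonant domains, \emph{Indiana Univ. Math. J.} 48 (1999).
\bibitem{CS} S. Cameron, R. M. Strain, Critical local well-posedness for the fully nonlinear Peskin problem, \emph{Comm. Pure Appl. Math.} 77 (2024).
\bibitem{CHN} K. Chen, R. Hu, Q.-H. Nguyen, Schauder-type estimates and well-posedness for nonlocal quasilinear evolution equations in fluid dynamics, arXiv:2604.10682.
\bibitem{CN} K. Chen, Q.-H. Nguyen, The Peskin problem with $\dot B^1_{\infty,\infty}$ initial data, \emph{SIAM J. Math. Anal.} 55 (2023).
\bibitem{DM} R. Danchin, P. B. Mucha, Compressible Navier-Stokes system: large solutions and incompressible limit, \emph{Adv. Math.} 320 (2017).
\bibitem{DGLM} B. Desjardins, E. Grenier, P.-L. Lions, N. Masmoudi, Incompressible limit for solutions of the isentropic Navier-Stokes equations with Dirichlet boundary conditions, \emph{J. Math. Pures Appl.} 78 (1999).
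\bibitem{DE} M. M. Disconzi, D. G. Ebin, The free boundary Euler equations with large surface tension, \emph{J. Differential Equations} 261 (2016).
\bibitem{GH} E. Garc\'ia-Ju\'arez, S. V. Haziot, Critical well-posedness for the 2D Peskin problem with general tension, \emph{Adv. Math.} 460 (2025).
\bibitem{GHKMZ} E. Garc\'ia-Ju\'arez, S. V. Haziot, P.-C. Kuo, Y. Mori, H. Zhou, On the global asymptotic stability for the 3D Peskin problem at critical regularity, arXiv:2607.11731.
\bibitem{GMS} E. Garc\'ia-Ju\'arez, Y. Mori, R. M. Strain, The Peskin problem with viscosity contrast, \emph{Anal. PDE} 16 (2023).
\bibitem{GrH} C. Grandmont, M. Hillairet, Existence of global strong solutions to a beam-fluid interaction system, \emph{Arch. Ration. Mech. Anal.} 220 (2016).
\bibitem{K} T. Kato, Remarks on zero viscosity limit for nonstationary Navier-Stokes flows with boundary, in \emph{Seminar on Nonlinear Partial Differential Equations}, Springer, 1984.
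\bibitem{LT} F.-H. Lin, J. Tong, Solvability of the Stokes immersed boundary problem in two dimensions, \emph{Comm. Pure Appl. Math.} 72 (2019).
\bibitem{L} Y. Liu, Global strong solutions without contact for a viscous fluid interacting with a purely elastic beam, arXiv:2610.22090.
\bibitem{MRS} Y. Mori, A. Rodenberg, D. Spirn, Well-posedness and global behavior of the Peskin problem of an immersed elastic filament in Stokes flow, \emph{Comm. Pure Appl. Math.} 72 (2019).
\bibitem{P72} C. S. Peskin, Flow patterns around heart valves: a numerical method, \emph{J. Comput. Phys.} 10 (1972).
\bibitem{P02} C. S. Peskin, The immersed boundary method, \emph{Acta Numer.} 11 (2002).
\bibitem{SST} J. A. San Mart\'in, V. Starovoitov, M. Tucsnak, Global weak solutions for the two-dimensional motion of several rigid bodies in an incompressible viscous fluid, \emph{Arch. Ration. Mech. Anal.} 161 (2002).
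\bibitem{SW} J. M. Stockie, B. R. Wetton, Analysis of stiffness in the immersed boundary method and implications for time-stepping schemes, \emph{J. Comput. Phys.} 154 (1999).
\bibitem{S} M. Struwe, On the evolution of harmonic mappings of Riemannian surfaces, \emph{Comment. Math. Helv.} 60 (1985).
\bibitem{Te} R. Temam, \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed., Springer, 1997.
\bibitem{T} J. Tong, Global solutions to the tangential Peskin problem in 2-D, \emph{Nonlinearity} 37 (2024).
\bibitem{TW24} J. Tong, D. Wei, Geometric properties of the 2-D Peskin problem, \emph{Ann. PDE} 10 (2024).
\bibitem{TW} J. Tong, D. Wei, The immersed boundary problem in 2-D: the Navier-Stokes case, arXiv:2511.16189.
\end{thebibliography}
\end{document}
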